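\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\widetilde O}
\begin{document}

\title{Exact Recovery of the Critical Line of the Anisotropic Ising Model from the Latent Loss of Variational Autoencoders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Variational autoencoders (VAEs) have been observed to reproduce the phase diagram of the anisotropic Ising model approximately. We prove that they can recover it exactly. The VAE is trained on unlabeled groups of snapshots, with an unrestricted decoder for each snapshot and a weight $\beta>1$ on the latent loss. For every nearly optimal network, the latent loss at given couplings is half the log-determinant of the Fisher information, minus the log-density with which the couplings were sampled, plus a known constant. For diagonal snapshots of the Ising model, the difference between the latent losses at any two even widths therefore has its maximum on the line $\sinh 2K_x\sinh 2K_y=1$. There is no finite-size shift, for any anisotropy and any Lipschitz sampling density. The same result holds for the transverse field Ising chain, with no Trotter error. A group size polynomial in the width and the inverse accuracy is sufficient, and a single Gaussian latent variable attains the required loss.
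\end{abstract}

\maketitle

\section{Introduction}

Machine learning is now a common way to search many-body data for phase transitions \cite{Carrasquilla,Wang}. Its appeal is that it may succeed when the order parameter is unknown or nonlocal. In just those cases no exact solution is available for comparison, so one needs to know what a trained network measures and how large its bias is.

The variational autoencoder (VAE) \cite{Kingma,Higgins} is an unsupervised network that compresses its input into a random latent variable. Applied to the isotropic Ising model, VAEs and ordinary autoencoders give signals near the critical temperature \cite{Wetzel,Walker,Alexandrou}. Baul, Walker, Moreno and Tam \cite{Baul} extended this to anisotropic couplings. On lattices of sizes 64 and 128 they found latent statistics that follow the self-dual line, one of which resembles a susceptibility or heat capacity. From the Suzuki--Trotter mapping they inferred that the method should work for quantum systems. These findings are numerical and come without an error bound.

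Later studies added finite-size extrapolation of autoencoder losses \cite{Ng}, and autoregressive decoders for quantum snapshots \cite{Schoulepnikoff}. Biroli, Welling and Vitelli \cite{Biroli} showed that a decoder which factorizes over sites, with a small latent space, cannot represent the critical two-dimensional Ising model. Guarantees exist for other methods. Arnold \emph{et al.} \cite{Arnold} proved that several indicators bound the square root of the Fisher information from below, and Kasatkin \emph{et al.} \cite{Kasatkin} estimate the Fisher metric with a classifier. Both use the values of the couplings during training. We know of no earlier proof that a VAE recovers the critical line.

Here we give such a proof, for a VAE that reads a group of snapshots at once \cite{Edwards} and is never given the couplings. Theorem~\ref{th:rate} determines the latent loss of \emph{every} nearly optimal network of this kind, for any smooth family of classical or quantum data. Theorem~\ref{th:ising} uses it to recover the anisotropic critical line and the quantum critical point with no finite-size shift.

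Several ingredients are known. Our formula for the latent loss has the form of the Clarke--Barron expansion \cite{Clarke}, which concerns a decoder fixed to the true statistical model. A related high-resolution description of VAEs appears in Ref.~\cite{Nakagawa}. We use the rate--distortion view of the VAE \cite{Alemi} and its dual form \cite{Csiszar}. The commuting transfer matrices \cite{Suzuki,Stephen} and the fidelity susceptibility of the chain \cite{Damski} are known exactly, and comparing two sizes is an idea of Nightingale \cite{Nightingale}. The new steps are a bound valid for all decoders, its use to fix the latent loss locally in the phase diagram, and the exact two-width criterion.

Section II introduces the models and Section III the VAE. The results are in Section IV and are discussed in Section V. The appendices contain the remaining proofs. The work is analytical, and we report no simulations.

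\section{Transverse Field Ising Model}

\subsection{Model}

On a ring with an even number $L\ge2$ of sites, let
\begin{equation}
H=-kU-\sum_j\sigma^x_j,\qquad U=\sum_j\sigma^z_j\sigma^z_{j+1}.
\end{equation}
Here $k=e^t$ is the ratio of the exchange coupling to the transverse field, and the critical point is $t=0$ \cite{Pfeuty}. The ground state $\psi_t$ is unique and positive in the $\sigma^z$ basis. A measurement in this basis gives $\sigma\in\{\pm1\}^L$ with probability
\begin{equation}
P_t(\sigma)=\psi_t(\sigma)^2. \label{eq:born}
\end{equation}

\subsection{Mapping to the Anisotropic Model}

Take the square-lattice Ising model with couplings $K_x,K_y>0$, where $K=J/k_BT$. Its critical line is $\sinh2K_x\sinh2K_y=1$ \cite{Onsager}. Roll the lattice into an infinite cylinder whose closed rows are lattice diagonals of $L$ spins. The transfer matrix between rows is
\begin{equation}
\mathcal T(\sigma,\sigma')=\exp\sum_j(K_x\sigma_j+K_y\sigma_{j+1})\sigma'_j .
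\end{equation}
It commutes with $H$ \cite{Suzuki,Stephen} when
\begin{equation}
k=\sinh2K_x\,\sinh2K_y. \label{eq:k}
\end{equation}
To check this, use $e^{-2K\sigma\sigma'}=\cosh2K-\sigma\sigma'\sinh2K$. The $(\sigma,\sigma')$ entries of $H\mathcal T$ and $\mathcal TH$, divided by $\mathcal T(\sigma,\sigma')$, both equal
\begin{align*}
&-kU(\sigma)-kU(\sigma')-L\cosh2K_x\cosh2K_y\\
&+\sum_j\sigma_j\sigma'_j\,\sinh2K_x\cosh2K_y\\
&+\sum_j\sigma_{j+1}\sigma'_j\,\cosh2K_x\sinh2K_y .
\end{align*}
Hence $\psi_t$ is the left and right Perron vector of $\mathcal T$, and one row of the cylinder has exactly the law (\ref{eq:born}). The classical model at any anisotropy and the quantum chain thus produce the same family of snapshots.

\section{Methodology}

\subsection{Sampling}

We describe the method for a general family $P_t$ of positive distributions on a finite set of snapshots, with $t$ in a box $\Theta\subset\mathbb R^d$. To make one input, draw $t$ from a density $w$ and take $n$ independent snapshots $x=(x_1,\dots,x_n)$ from $P_t$. These may be Monte Carlo samples or repeated measurements. The value of $t$ is withheld from the network. The symbol $\E$ denotes the average over $t$ and $x$.

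The Fisher information is $I(t)=\mathrm{Cov}_{P_t}(\nabla\ln P_t)$. We assume that, for some $B\ge2$:
\begin{enumerate}
\item[(A1)] $\ln P_t(\sigma)$ and its $t$-derivatives up to order three are bounded by $B$;
\item[(A2)] $\|P_t-P_u\|_1\ge|t-u|/B$ for all $t,u\in\Theta$;
\item[(A3)] $w$ is at most $B$ and is $B$-Lipschitz on $\Theta$, and the sides of $\Theta$ lie in $[1/B,B]$.
\end{enumerate}
For the family (\ref{eq:born}) on a fixed interval, Appendix B proves (A1) and (A2) with $B=O(L^9)$, uniformly through the critical point.

In the anisotropic model one draws $(K_x,K_y)$, and $w$ is the induced density of $t=\ln k$. Uniform sampling of the couplings, or of their reciprocals, on a compact rectangle is allowed. In that case $w$ is a convolution of two densities of bounded variation, so it is Lipschitz. The experimenter does not need to know $w$ or Eq.~(\ref{eq:k}).

\subsection{Variational Autoencoder}

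\textbf{Latent space}: The latent variable $z$ lies in an arbitrary measurable space with an arbitrary prior $\Pi$.

\textbf{Encoder}: This is any conditional distribution $q(dz|x)$.

\textbf{Decoder}: Each $z$ specifies any distribution $p_z$ of one snapshot, for instance through an autoregressive network. The group has probability $p_z(x)=\prod_ip_z(x_i)$. No Hamiltonian, symmetry or locality is assumed.

\textbf{Loss function}: The reconstruction loss and the latent loss are
\begin{align}
D(x)&=-\int q(dz|x)\ln p_z(x),\\
R(x)&=D_{KL}[\,q(\cdot|x)\,\|\,\Pi\,].
\end{align}
Training minimizes $\mathcal L=\E[D+\beta R]$, with $\beta>1$ fixed. The \emph{excess loss} of a network is $\mathcal L-\inf\mathcal L$, where the infimum is over all priors, encoders and decoders.

This differs from Ref.~\cite{Baul} in three ways. The input is a group, the decoder can correlate the spins within a snapshot, and $\beta$ multiplies the whole latent loss rather than its total-correlation part.

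\subsection{Reading the Phase Diagram}

After training, we average $R(x)$ over inputs with given couplings. This gives the profile $r(t)=\E[R|t]$. As in Ref.~\cite{Baul}, the couplings enter only at this stage. Along a scan with parameter $\tau\in[0,1]$, such as a temperature sweep at fixed anisotropy, we smooth the profile over a width $h$:
\begin{equation}
\bar r(\tau_0)=\int\frac1h\Big(1-\frac{|\tau-\tau_0|}{h}\Big)_+r(t(\tau))\,d\tau , \label{eq:smooth}
\end{equation}
for $\tau_0\in[h,1-h]$.

\section{Results}

Our first result identifies what the latent loss measures. Define
\begin{equation}
R_*(t)=\frac12\ln\det\frac{n\,I(t)}{2\pi e\beta}-\ln w(t). \label{eq:Rstar}
\end{equation}

\begin{theorem}\label{th:rate}
Assume (A1)--(A3). There is a constant $C$, depending only on $d$ and $\beta$, such that the following hold for $n\ge3$ with $n\ge(B\ln n)^C$.

(a) Every VAE with excess loss at most $\delta\le1$ satisfies
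\begin{equation}
\big|\E\,\varphi(t)[R(x)-R_*(t)]\big|\le C\sqrt\delta+\frac{(B\ln n)^C}{n^{1/4}} \label{eq:main}
\end{equation}
for every $1$-Lipschitz function $\varphi:\Theta\to[-1,1]$.

(b) If $d=1$, there is a VAE with one latent variable, a standard normal prior and a Gaussian encoder whose excess loss is at most $(B\ln n)^Cn^{-1/10}$.
\end{theorem}

The proofs are in Appendices C and D. The latent coordinates of a VAE are arbitrary, and different trainings can produce different ones. Part (a) shows that the locally averaged latent loss is nevertheless the same for all well-trained networks. The bound is polynomial in $B$, although the number of possible snapshots is exponential in $L$.

For the Ising family, $I=4\|\partial_t\psi_t\|^2$ is four times the fidelity susceptibility. Its value at width $L$ is \cite{Damski}
\begin{equation}
I_L(t)=\frac L{16}\Big[L\,\mathrm{sech}^2\frac{Lt}2+2\tanh\frac{Lt}2\coth t-2\Big]. \label{eq:IL}
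\end{equation}
A single network thus has a ridge near the critical line, displaced by the term $-\ln w$. Suppose $\ln w$ is $\Lambda$-Lipschitz on a fixed compact interval around $0$. Appendix A shows that every maximizer of $R_*$ on this interval satisfies
\begin{equation}
|t|\le(24+o(1))\,\Lambda/L^2\qquad(L\to\infty). \label{eq:single}
\end{equation}

The displacement can be removed altogether. Train two VAEs at even widths $L>L'\ge2$, with the same $n$, $\beta$ and sampling of the couplings. In the difference of their profiles $w$ cancels, and Eq.~(\ref{eq:Rstar}) leaves
\begin{equation}
\Delta(t)=\frac12\ln\frac{I_L(t)}{I_{L'}(t)} .
\end{equation}
This quantity does not depend on the coordinate used for the coupling. Appendix A proves that, on any bounded interval of $t$,
\begin{equation}
\Delta(0)-\Delta(t)\ge c\,t^2/L^2,\qquad|\Delta'(t)|\le L, \label{eq:peak}
\end{equation}
where $c>0$ depends only on the interval. This leads to the main result.

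\begin{theorem}\label{th:ising}
Let the snapshots be diagonals of the anisotropic Ising cylinder, or ground-state measurements of the quantum chain. Let $w$ be Lipschitz on a compact interval. Consider a $C^2$ scan along which $dt/d\tau>0$ and $w>0$, and which crosses $k=1$ at $\tau_c\in(0,1)$. There are constants $C,c_0>0$, depending only on $\beta$, $w$ and the function $t(\tau)$, with the following property.

Take any even $L>L'\ge2$, and any two VAEs for these widths with excess losses at most $\delta$. Suppose that $n\ge3$ and
\[
\mathcal E=\sqrt\delta+(L\ln n)^Cn^{-1/4}\le c_0,
\]
and set $h=\mathcal E^{1/3}$. Then every maximizer $\hat\tau$ of $\bar r_L-\bar r_{L'}$ satisfies
\begin{equation}
|\hat\tau-\tau_c|\le C L^{3/2}\,\mathcal E^{1/6}. \label{eq:final}
\end{equation}
\end{theorem}

\emph{Proof.} By Section II B, the law of $x$ depends on the couplings only through $t$. By Appendix B, Theorem~\ref{th:rate} applies with $d=1$ and $B=O(L^9)$. The average (\ref{eq:smooth}) equals $\E[\varphi(t)R]$, where $\varphi$ is the triangular kernel multiplied by $(d\tau/dt)/w(t)$. Its supremum and Lipschitz constant are $O(h^{-2})$. Applying Eq.~(\ref{eq:main}) at both widths and using $|\Delta'|\le L$ gives, uniformly in $\tau$,
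\[
\bar r_L(\tau)-\bar r_{L'}(\tau)=\Delta(t(\tau))+O(Lh+\mathcal Eh^{-2}).
\]
The error is $O(L\mathcal E^{1/3})$. For small $c_0$ we have $\tau_c\in[h,1-h]$. Comparing the values at $\hat\tau$ and $\tau_c$, Eq.~(\ref{eq:peak}) gives $t(\hat\tau)^2/L^2=O(L\mathcal E^{1/3})$. Since $dt/d\tau$ is bounded below, Eq.~(\ref{eq:final}) follows. $\square$

Equation (\ref{eq:final}) contains no finite-size term. At fixed widths, even $L=4$ and $L'=2$, the estimate converges to the critical line of the infinite system as $n\to\infty$ and $\delta\to0$. To reach accuracy $\zeta$, it suffices that $n$ and $1/\delta$ be polynomial in $L/\zeta$. By Theorem~\ref{th:rate}(b), a Gaussian VAE attains such a $\delta$.

The constants depend on the couplings only through $t$. They therefore stay bounded in the quantum limit $K_x\to0$, $K_y\to\infty$ at fixed $k$. For any trained network, the profile is also exactly constant along each curve $\sinh2K_x\sinh2K_y=\mathrm{const}$. The height of the peak is
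\[
\Delta(0)=\frac12\ln\frac{L(L-1)}{L'(L'-1)},
\]
which displays the scaling $I_L\sim L^{2/\nu}$ with $\nu=1$.

Theorem~\ref{th:rate} also applies to groups of full configurations on the $L\times L$ torus, as simulated in Ref.~\cite{Baul}. Now $d=2$ and $t=(K_x,K_y)$, and Appendix B checks the assumptions. The matrix $I$ is the covariance of the horizontal and vertical bond energies. Up to $-\ln w$ and a constant, the latent loss is then half the log-determinant of the heat capacity matrix. This is a quantitative counterpart of the resemblance to a response function seen in Ref.~\cite{Baul}.

\section{Discussion and Conclusions}

We have shown that the latent loss of a nearly optimal grouped VAE measures the Fisher information, and that comparing two widths gives the exact critical line of the anisotropic Ising model. The quantum chain is covered directly by the same theorem.

No order parameter is used, even implicitly. The class of networks and the Fisher information are unchanged by any bijection of the set of snapshots. Both theorems therefore survive an arbitrary fixed scrambling of the data, which can make the magnetization as nonlocal as one likes. Theorem~\ref{th:rate} does not need integrability. For a positive ground state in any dimension that satisfies its assumptions, it expresses the latent loss through the fidelity metric. The absence of a shift in Theorem~\ref{th:ising} comes from self-duality, and should not be expected in general.

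The results have limits. They concern the architecture of Section III, not the single-configuration network of Ref.~\cite{Baul}. They are statements about the population loss, so the effects of a finite training set and of imperfect optimization are all contained in $\delta$. We do not prove that gradient descent makes $\delta$ small. The polynomial bounds have large degrees and are not meant as practical estimates. Finding the smallest useful group size is a natural next step.

\appendix

\section{Self-Duality and the Fisher Information}

We use the free-fermion solution \cite{Pfeuty,Damski}. Let $\omega_j=(2j-1)\pi/L$ for $1\le j\le L/2$, and $\epsilon_j=|1-ke^{i\omega_j}|$. The ground energy is $E_0=-2\sum_j\epsilon_j$. The gap among states even under the global spin flip is $4\epsilon_1\ge8\sqrt k/L$. The ground state is a product of two-level states $(\cos\frac{\theta_j}2,\sin\frac{\theta_j}2)$ with $\theta_j=\arg(1-ke^{-i\omega_j})$. Hence
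\begin{equation}
I_L=\sum_j(\partial_t\theta_j)^2=\frac14\sum_j\frac{\sin^2\omega_j}{(\cosh t-\cos\omega_j)^2}. \label{eq:modes}
\end{equation}
This is even in $t$, which expresses the self-duality, and it decreases with $|t|$. The function $\Xi=\sum_j\ln(\cosh t-\cos\omega_j)$ equals $\ln\cosh(Lt/2)$ plus a constant. Direct differentiation gives $4I_L=\Xi''+\Xi'\coth t-L/2$, which is Eq.~(\ref{eq:IL}). In particular $I_L(0)=L(L-1)/8$.

\emph{Proof of Eq.~(\ref{eq:peak}).} Fix $t>0$. Let $f(L)$ be the bracket in Eq.~(\ref{eq:IL}), regarded as a function of real $L\ge2$. With $y=Lt/2$,
\[
f''=t\,\mathrm{sech}^2y\tanh y\,\big[y(3\tanh y-\coth y)-2-t\coth t\big].
\]
The factor $3\tanh y-\coth y$ is increasing, so the last bracket changes sign only once, from negative to positive. Put $F=f-(L-1)f'$. Since $F'=-(L-1)f''$, the function $F$ has no interior minimum, and $F\ge\min\{F(2),F(\infty)\}$. These values are
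\begin{align*}
F(2)&=\mathrm{sech}^2t\,(1+2t\tanh t-t\coth t)\\
&\ge t\tanh t\;\mathrm{sech}^2t,\\
F(\infty)&=2(\coth t-1),
\end{align*}
where we used $t(\coth t-\tanh t)=2t/\sinh2t\le1$. On a bounded interval of $t$ we thus have $F\ge2ct^2$ for some $c>0$.

The ratio $\iota_L=I_L(t)/I_L(0)=f/[2(L-1)]$ has derivative $-F/[2(L-1)^2]$ in $L$. Integrating from $L'$ to $L\ge L'+2$ gives $\iota_{L'}-\iota_L\ge2ct^2/L^2$. Both ratios lie in $(0,1]$, so
\[
2[\Delta(0)-\Delta(t)]=\ln\iota_{L'}-\ln\iota_L\ge2ct^2/L^2 .
\]
Negative $t$ follows by symmetry. Next,
\[
(\cosh t-\cos\omega)^2-\sinh^2t\sin^2\omega=(\cosh t\cos\omega-1)^2\ge0 .
\]
With Eq.~(\ref{eq:modes}) this gives $|\partial_t\ln I_L|\le2/\sin(\pi/L)\le L$, and so $|\Delta'|\le L$.

\emph{Proof of Eq.~(\ref{eq:single}).} By Eq.~(\ref{eq:modes}), $\iota_L$ is the average of
\[
\Big[1+\frac{\sinh^2(t/2)}{\sin^2(\omega_j/2)}\Big]^{-2}\le\Big[1+\frac{(Lt/\pi)^2}{(2j-1)^2}\Big]^{-1}
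\]
with weights proportional to $\cot^2(\omega_j/2)$. The right side increases with $j$, while $(2j-1)^2\cot^2(\omega_j/2)$ decreases. We can therefore only raise its average by using the weights $8/[\pi(2j-1)]^2$ on all $j\ge1$. The resulting series sums to give $\iota_L\le(\tanh y)/y$.

A maximizer of $R_*$ thus obeys $\frac12\ln(y/\tanh y)\le\Lambda|t|$. As $L\to\infty$, this forces first $t\to0$ and then $y\to0$. The left side is then $(1+o(1))L^2t^2/24$, which proves the claim.

\section{Regularity of the Ising Families}

Constants here depend only on the range of $t$.

\emph{Assumption (A2).} We have $\langle U\rangle=-\partial_kE_0$, so
\[
\partial_k\langle U\rangle=2\sum_j\frac{\sin^2\omega_j}{\epsilon_j^3}\ge\frac{L}{2(1+k)^3}.
\]
Since $|U|\le L$, it follows that $\|P_t-P_u\|_1\ge c|t-u|$.

\emph{Assumption (A1).} Choose $K_x=K_y=K$ in Eq.~(\ref{eq:k}). From $\psi\propto\mathcal T\psi$, any two components of $\psi$ differ by a factor of at most $e^{4KL}$. Hence $\ln(1/P_{\min})\le CL$.

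Define $\mathcal Af=\psi^{-1}(H-E_0)(\psi f)$. Then $e^{-v\mathcal A}$, $v\ge0$, is a Markov semigroup, reversible for $P_t$. On flip-even functions its gap is $\gamma\ge c/L$. For an even function $f$ with mean zero under $P_t$,
\[
\|e^{-v\mathcal A}f\|_\infty\le\min\{1,e^{-\gamma v}P_{\min}^{-1/2}\}\,\|f\|_\infty .
\]
Integrating over $v$ gives $\|\mathcal A^{-1}f\|_\infty\le CL^2\|f\|_\infty$.

Now replace $k$ by $k+\xi$. An even function $f$ with $\langle f\rangle=1$ gives an eigenvector $\psi f$ of the new Hamiltonian if
\[
f=1+\xi\,\mathcal A^{-1}\big[(U-\langle Uf\rangle)f\big].
\]
For complex $|\xi|\le cL^{-3}$, this map is a contraction on the set $\langle f\rangle=1$, $\|f-1\|_\infty\le1/2$. Its fixed point is analytic in $\xi$. For real $\xi$ it is positive, so $\psi f$ is the new ground state.

The change in $\ln P_t(\sigma)$ is $2\ln f(\sigma)-\ln\langle f^2\rangle$. Because $|\langle f^2\rangle-1|\le1/4$, this is analytic and bounded by a constant on the disc. Cauchy's estimate bounds its $j$th derivative by $CL^{3j}$. Thus $B=O(L^9)$ suffices.

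\emph{Full configurations.} Let $\mathbf U=(U_x,U_y)$ be the two bond sums on a torus with $L\ge3$, so that $\ln P_t=t\cdot\mathbf U-\ln Z$. The derivatives of $\ln Z$ are cumulants of $\mathbf U$, so (A1) holds with $B=O(L^6)$.

For a unit vector $e$, the variance of $e\cdot\mathbf U$ is at least its mean conditional variance given all spins but one. Each pattern of that spin and its four neighbors has probability at least $c$. Two of the neighbor patterns give the spin the coefficients $2(e_x\pm e_y)$, so $\mathrm{Var}(e\cdot\mathbf U)\ge c'$. Integrating along the segment from $t$ to $u$, with $e$ parallel to it, and using $|e\cdot\mathbf U|\le2L^2$ gives (A2).

\section{Latent Loss of a Nearly Optimal VAE}

We prove Theorem~\ref{th:rate}(a). Write $X\lesssim Y$, or $X=\Ot(Y)$ for the absolute value, if $X\le(B\ln n)^CY$ with $C=C(d,\beta)$. Write $X\simeq Y$ if $\E|X-Y|\lesssim n^{-1/2}$. By (A1), $I$ is bounded and Lipschitz with constants $\lesssim1$. By (A2) and the Cauchy--Schwarz inequality, $I\ge B^{-2}$.

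Set $s=1/\beta$ and $a_0=\frac12\min(s,1-s)$. For $0<\gamma<1$ let
\[
c_\gamma(u)=\Big[\det\frac{\gamma(1-\gamma)\,nI(u)}{2\pi}\Big]^{1/2}.
\]
The first lemma controls all decoders at once.

\begin{lemma}\label{lem:dual}
Let $\gamma(u)$ be $1$-Lipschitz on $\Theta$, with $|\gamma(u)-s|\le a_0$. For every distribution $p$ of one snapshot,
\[
\int_\Theta c_{\gamma(u)}(u)\Big[\sum_\sigma p^{\gamma(u)}P_u^{1-\gamma(u)}\Big]^ndu\le1+\Ot(n^{-1/2}).
\]
\end{lemma}

\emph{Proof.} Let $g_\gamma(u)=-\ln\sum_\sigma p^\gamma P_u^{1-\gamma}$, and let $\mu\propto p^\gamma P_u^{1-\gamma}$ be normalized. Then
\[
g_\gamma(u)=\gamma D_{KL}[\mu\|p]+(1-\gamma)D_{KL}[\mu\|P_u]\ge0 .
\]
By Pinsker's inequality, $\mu$ is within $O(\sqrt{g_\gamma(u)})$ of both $p$ and $P_u$ in $\|\cdot\|_1$.

Let $\mathcal N$ be the set where $g_{\gamma(u)}(u)\le(d+1)(\ln n)/n$. Its complement contributes $\Ot(1/n)$ to the integral. If $\mathcal N$ is not empty, choose $u_0\in\mathcal N$ and put $\gamma_0=\gamma(u_0)$. For $u\in\mathcal N$, both $P_u$ and $P_{u_0}$ are within $\Ot(n^{-1/2})$ of $p$. By (A2), $\mathcal N$ lies in the intersection $\mathcal B$ of $\Theta$ with a ball of radius $\Ot(n^{-1/2})$ about $u_0$.

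The function $g_\gamma$ is nonnegative and concave in $\gamma\in(0,1)$. Therefore
\[
g_\gamma\ge g_{\gamma_0}\min\Big\{\frac\gamma{\gamma_0},\frac{1-\gamma}{1-\gamma_0}\Big\},
\]
and on $\mathcal B$ we have $g_{\gamma(u)}\ge(1-\Ot(n^{-1/2}))\,g_{\gamma_0}$.

With $\gamma=\gamma_0$ in $\mu$, the Hessian in $u$ is
\begin{align*}
\nabla^2g_{\gamma_0}={}&-(1-\gamma_0)\langle\nabla^2\ln P_u\rangle_\mu\\
&-(1-\gamma_0)^2\,\mathrm{Cov}_\mu(\nabla\ln P_u).
\end{align*}
If $\mu$ were $P_u$, this would be $\gamma_0(1-\gamma_0)I(u)$. On $\mathcal B$, both $\mu$ and $P_u$ differ from their values at $u_0$ by factors $1+\Ot(n^{-1/2})$. Hence $\|\mu-P_u\|_1\lesssim n^{-1/2}$ there, and
\[
\nabla^2g_{\gamma_0}\ge(1-\Ot(n^{-1/2}))\,\gamma_0(1-\gamma_0)I(u_0).
\]
Let $u_1$ minimize $g_{\gamma_0}$ on the convex set $\mathcal B$. Since the minimum is nonnegative, for $u\in\mathcal B$
\[
g_{\gamma_0}(u)\ge\frac{1-\Ot(n^{-1/2})}2\,\gamma_0(1-\gamma_0)\,(u-u_1)^TI(u_0)(u-u_1).
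\]
Also $c_{\gamma(u)}(u)=(1+\Ot(n^{-1/2}))\,c_{\gamma_0}(u_0)$ on $\mathcal B$. The Gaussian integral now gives the bound. $\square$

The second lemma is Laplace's method with polynomial errors. Let $\ell(u)=\sum_i\ln P_u(x_i)$, and let $\hat\ell$ be its maximum on $\Theta$, attained at $\hat t$. Define
\begin{gather*}
m_\gamma(x)=\int we^{\gamma\ell}\,du,\qquad G(x)=\int c_se^{(1-s)\ell}\,du,\\
\kappa(u|x)=c_s(u)\,e^{(1-s)\ell(u)}/G(x).
\end{gather*}
Note that $m=m_1$ is the law of $x$.

\begin{lemma}\label{lem:laplace}
There is an event $\mathcal H$, with $\Pr(\mathcal H^c|t)\lesssim n^{-4}$ for all $t$, on which $\int\kappa\,|u-t|\,du\lesssim n^{-1/2}$. For $\gamma\in\{s,1\}$ and $\varphi$ as in Theorem~\ref{th:rate},
\begin{gather}
\ln m_\gamma\simeq\gamma\hat\ell+\ln w(t)-\frac12\ln\det\frac{\gamma nI(t)}{2\pi},\label{eq:L1}\\
\ln G\simeq(1-s)\hat\ell+\frac d2\ln s,\label{eq:L2}\\
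\int\kappa\,\varphi(u)[\ell(u)-\hat\ell]\,du\simeq-\frac{d\,\varphi(t)}{2(1-s)}.\label{eq:L3}
\end{gather}
\end{lemma}

\emph{Proof.} Fix a large constant $M=M(d,\beta)$. Then take $\rho=(B\ln n)^{C_1}n^{-1/2}$ with $C_1$ large. Let $\mathcal H$ be the event that
\begin{gather*}
|\nabla\ell(t)|+\|\nabla^2\ell(t)+nI(t)\|\lesssim\sqrt n,\\
\ell(u)\le\ell(t)-M\ln n\quad\text{whenever }|u-t|\ge\rho .
\end{gather*}
The first condition fails with probability $\lesssim n^{-4}$, by Hoeffding's inequality. For the second, (A2) gives $\sum_\sigma\sqrt{P_uP_t}\le\exp(-|u-t|^2/8B^2)$. By Markov's inequality,
\[
\Pr[\ell(u)\ge\ell(t)-M\ln n-1]\le2n^{M/2}e^{-n|u-t|^2/8B^2}.
\]
Take a union bound over a net of mesh $1/(dnB)$, which has $\lesssim n^d$ points. Every $u$ is near a net point at which $\ell$ differs by at most $1$. This gives the claimed probability.

On $\mathcal H$ we have $|\hat t-t|<\rho$ and, by Taylor's formula, $\hat\ell-\ell(t)\lesssim1$. If $t$ is also farther than $3\rho$ from $\partial\Theta$, then $\nabla\ell(\hat t)=0$. For $|u-\hat t|\le2\rho$ this gives
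\begin{equation}
\ell(u)=\hat\ell-\frac n2(u-\hat t)^TI(t)(u-\hat t)+\Ot(n^{-1/2}). \label{eq:quad}
\end{equation}
Outside that ball, $\ell\le\hat\ell-M\ln n$.

Let $\mathcal G\subset\mathcal H$ be the event that, in addition, $t$ is farther than $3\rho$ from $\partial\Theta$ and $w(t)\ge6B\rho$. By (A3), $\Pr(\mathcal G^c)\lesssim n^{-1/2}$. On $\mathcal G$, the region outside the ball and the Gaussian tails are negligible for large $M$ and $C_1$. Gaussian integration then gives Eqs.~(\ref{eq:L1})--(\ref{eq:L3}) with error $\Ot(n^{-1/2})(1+1/w(t))$. This suffices because $\E[1/w]\le|\Theta|$.

It remains to bound the errors on $\mathcal G^c$. Integrating over $|u-\hat t|\le1/n$ shows that always $\ln G-(1-s)\hat\ell=\Ot(1)$. It also shows that, for any $M'$, the set where $\hat\ell-\ell>M'\ln n$ has $\kappa$-mass $\lesssim n^{d-(1-s)M'}$. Since $|\ell|\le nB$, the left side of Eq.~(\ref{eq:L3}) is always $\Ot(1)$. With $M'=M$, the same bound proves the claim about $\int\kappa\,|u-t|$.

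Integrating over $|u-t|\le\min\{1/n,w(t)/2B\}$ gives
\[
0\le\gamma\hat\ell-\ln m_\gamma\lesssim1+|\ln w(t)|+\hat\ell-\ell(t).
\]
The difference $\hat\ell-\ell(t)$ is $\lesssim1$ on $\mathcal H$, and is always $\lesssim n$. Finally, splitting at $w=1/n$ shows that for any event $\mathcal S$
\begin{equation}
\E\big[|\ln w|\,1_{\mathcal S}\big]\lesssim\Pr(\mathcal S)+1/n. \label{eq:logw}
\end{equation}
So $\mathcal G^c$ contributes $\Ot(n^{-1/2})$ in each case. $\square$

\emph{Step 1: a bound for every network.} Consider any VAE with finite loss. Jensen's inequality gives, for all $\gamma\in(0,1)$,
\[
e^{-\gamma D(x)-R(x)}\le\int\Pi(dz)\,p_z(x)^\gamma .
\]
Take $\gamma=\gamma(u)=s+a\varphi(u)$ with $|a|\le a_0$. Multiply by $c_{\gamma(u)}(u)e^{(1-\gamma(u))\ell(u)}$, sum over $x$, and integrate over $u$. By Lemma~\ref{lem:dual}, the result is at most $1+\varepsilon$ with $\varepsilon\lesssim n^{-1/2}$.

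From now on $\E$ also averages over $u$, drawn from $\kappa(\cdot|x)$. Define
\[
Y=sD+R+\ln m-\ln G,\qquad V=D+\ell(u).
\]
The bound then reads
\begin{equation}
\E\Big[\frac{c_{\gamma(u)}(u)}{c_s(u)}\,e^{-Y-a\varphi(u)V}\Big]\le1+\varepsilon. \label{eq:dual}
\end{equation}

\emph{Step 2: the bound is nearly attained.} Consider the VAE with $z\in\Theta$, prior $w$, decoder $P_z$ and encoder proportional to $we^{s\ell}$. It has $sD+R=-\ln m_s$. By Eqs.~(\ref{eq:L1}) and (\ref{eq:L2}), it has $Y\simeq0$.

Now $\E Y$ equals $s\mathcal L$ plus a term that does not depend on the network. After enlarging $\varepsilon$, every VAE with excess loss at most $\delta$ therefore has $\E Y\le\delta+\varepsilon$. Put $\eta=\delta+2\varepsilon\le2$. Equation (\ref{eq:dual}) at $a=0$ gives $\E[e^{-Y}-1+Y]\le\eta$. Since $e^{-y}-1+y\ge c\min(y^2,|y|)$,
\begin{equation}
\E|Y|=O(\sqrt\eta). \label{eq:Y}
\end{equation}

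\emph{Step 3: separating the two losses.} We have
\[
\ln\frac{c_{\gamma(u)}}{c_s}=a\varphi(u)v+O(a^2),\qquad v=\frac d2\Big(\frac1s-\frac1{1-s}\Big).
\]
Jensen's inequality in Eq.~(\ref{eq:dual}) gives $-a\,\E[\varphi(u)(V-v)]\le\eta+O(a^2)$. Choosing $a=\pm a_0\sqrt{\eta/2}$ yields
\begin{equation}
\E[\varphi(u)(V-v)]=O(\sqrt\eta). \label{eq:V}
\end{equation}

\emph{Step 4: the latent loss.} Let $W=s\hat\ell+\ln G-\ln m$. Lemma~\ref{lem:laplace} gives $W\simeq R_*(t)+d/2$. By the definitions,
\[
R=Y-s(V-v)-sv+s[\ell(u)-\hat\ell]+W .
\]
Multiply by $\varphi(u)$ and average, using Eqs.~(\ref{eq:L3}), (\ref{eq:Y}) and (\ref{eq:V}). Note that $\E|\varphi(u)-\varphi(t)|\lesssim n^{-1/2}$. The constants cancel because $sv+sd/[2(1-s)]=d/2$, and we obtain
\begin{equation}
\E\big[\varphi(u)(R-R_*(t))\big]=O(\sqrt\eta)+\Ot(n^{-1/2}). \label{eq:almost}
\end{equation}

It remains to replace $\varphi(u)$ by $\varphi(t)$. We have $\E|R_*|\lesssim1$, so Eq.~(\ref{eq:almost}) with $\varphi=1$ gives $\E R\lesssim1$. As $R\ge0$, the replacement costs $\Ot(n^{-1/2})$ on $\mathcal H$. Since $D\ge0$, (A1) gives $R\le|Y|+\Ot(n)$. On $\mathcal H^c$ the replacement therefore costs at most $2\E|Y|+\Ot(n^{-3})$. Finally $\sqrt\eta\le\sqrt\delta+\Ot(n^{-1/4})$, which proves Eq.~(\ref{eq:main}). $\square$

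\section{Attaining the Loss with One Gaussian Variable}

We prove Theorem~\ref{th:rate}(b). Equation (\ref{eq:dual}) at $a=0$ shows that every VAE has $\E Y\ge-\varepsilon$. It is thus enough to construct a Gaussian VAE with $\E Y\lesssim\lambda$, where $\lambda=n^{-1/10}$.

Put $\tilde w=(1-\lambda)w+\lambda/|\Theta|$. Let $\phi$ be the standard normal density, and let $Q:\mathbb R\to\Theta$ be the increasing map that sends $\phi$ to $\tilde w$. Then $Q'=\phi/\tilde w(Q)$, so
\[
Q'\lesssim\lambda^{-1},\qquad|(\ln Q')'|\lesssim|z|+\lambda^{-2}.
\]
The decoder is $p_z=P_{Q(z)}$. The encoder is normal with mean $\hat z$ and standard deviation $\varsigma$. Here $Q(\hat z)$ is $\hat t$, moved if necessary to distance $1/n$ from the ends of $\Theta$. This ensures $|\hat z|\lesssim1$. We choose $\varsigma$ in two cases.

If $\hat t$ is within $\lambda$ of an end, take $\varsigma=n^{-2}$. Then $R\lesssim1$, and $D+\hat\ell\lesssim1$ because $\ell$ is $nB$-Lipschitz. This case has probability $\lesssim\lambda$.

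Otherwise take
\[
\varsigma=\frac{1}{Q'(\hat z)}\sqrt{\frac{\beta}{nI(\hat t)}} .
\]
Both normal tails at $\hat z$ are $\gtrsim\lambda^2$, so $\phi(\hat z)\gtrsim\lambda^2$ and $\varsigma\lesssim n^{-1/2}\lambda^{-2}$. For $|\xi|\le\ln n$, the bound on $(\ln Q')'$ gives
\[
Q(\hat z+\varsigma\xi)-\hat t=\xi\sqrt{\frac\beta{nI(\hat t)}}\,\big(1+\Ot(\lambda)\big),
\]
since $n^{-1/2}\lambda^{-4}=\lambda$. Larger $|\xi|$ have negligible normal probability. On $\mathcal H$, Eq.~(\ref{eq:quad}) then gives $D=-\hat\ell+\beta/2+\Ot(\lambda)$. The divergence between the two normal laws is
\[
R=\frac12\ln\frac{nI(\hat t)}{2\pi e\beta}-\ln\tilde w(\hat t)+\frac{\varsigma^2}2 ,
\]
which is at most $R_*(t)+\Ot(\lambda)$ on $\mathcal H$. In this second case, on $\mathcal H$, we thus have
\[
sD+R+s\hat\ell\le R_*(t)+\tfrac12+\Ot(\lambda).
\]

In all cases the left side is $\Ot(n)$, so $\mathcal H^c$ is negligible. Recall that $Y=sD+R+s\hat\ell-W$ and $W\simeq R_*+1/2$. Using Eq.~(\ref{eq:logw}) for the first case, we conclude that $\E Y\lesssim\lambda$. $\square$

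\end{document}
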